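\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\baselineskip = 15pt

\title{Undecidability of tiling a box in three dimensions\\ with a single tile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is undecidable whether congruent copies of one given tile in $\R^3$ can tile some box. The tile is a finite union of tetrahedra with rational vertices, and it is not connected. The proof has two ingredients: an encoding of tiling problems by two-colored pictures that must be cut into monochromatic L-trominoes, and a tile that acts as such a picture in one orientation and as a tromino in another.
\end{abstract}

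\noindent{\textbf{Keywords}}:
tiling, box, rectifiability, tromino, undecidability\\
MSC2020: 52C22, 05B45, 68Q17

\section{Introduction}

Undecidability entered the theory of tilings through \textit{Wang's domino problem} \cite{wang}. One is given finitely many unit squares with colored edges, and asks whether translated copies of them can be laid on the whole square grid so that touching edges agree in color.

\begin{Theorem}[\cite{berger}]
No algorithm solves Wang's domino problem.
\end{Theorem}

Golomb replaced the colors by bumps and dents, and so carried this result over to polyominoes \cite{golomb70}. Ollinger then showed that the number of tiles can be fixed: translational tiling of the plane is undecidable for $11$ polyominoes \cite{ollinger}. C.~Yang and Zhang lowered the number to $8$ \cite{yz}, and Kim to $5$ \cite{kim}. When rotations are allowed, three polygons suffice \cite{dl3}, and even two \cite{stade}. In three dimensions, Demaine and Langerman have recently shown that tiling the whole space is undecidable for a single polycube \cite{dl1}.

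This paper is about the bounded version of the question, which goes back to Golomb \cite{golomb66} and Klarner \cite{klarner}: does a given shape tile some rectangle, or some box? The smallest solution can be surprisingly large. For example, the Y-hexomino needs $92$ copies to fill a rectangle \cite{dahlke}. By a \textit{tile} we mean a finite union of simplices with rational vertices. As in \cite{gt}, a tile need not be connected. A \textit{tiling} of a box is a covering by congruent copies of the tiles, mirror images included, that lie in the box and have disjoint interiors.

\begin{Problem}[$k$-Tile Box Tiling Problem]
Fix $k$ and $d$. Is there an algorithm that, given $k$ tiles in $\R^d$, decides whether they tile some rectangular box?
\end{Problem}

For an unbounded number of tiles, the question was answered by J.~Yang.

\begin{Theorem}[\cite{jyang}]\label{thm_yang}
It is undecidable whether a finite set of polyominoes tiles some rectangle by translations. The same holds if reflections in horizontal and vertical lines are also allowed.
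\end{Theorem}

The second statement holds because the sets constructed in \cite[Section 3]{jyang} tile a rectangle with rotated and reflected copies only if they tile one with translated copies. By adding border tiles to Ollinger's construction, J.~Yang also obtained undecidability for $19$ polyominoes. We know of no smaller number in the literature, in any dimension. The results on tiling the whole space do not help directly, since their tiles are covered with interlocking features and cannot be placed against the flat walls of a box. We reach the least possible number of tiles, in ordinary space.

\begin{Theorem}\label{thm_main}
It is undecidable whether a single tile in $\R^3$ tiles some box. It is also undecidable whether it tiles some cube.
\end{Theorem}

Our tile is neither connected nor a polycube, and its tilings use mirror images. We do not prove Theorem \ref{thm_main} under any of these further restrictions.

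The plan of the reduction comes from \cite{ollinger,yz}. There, the entire instance is written on one large piece, in \cite{yz} as a sequence of dents of two kinds, and small pieces pass information from dent to dent. The new point is that the large piece can be its own small piece. Our tile has three very different side lengths. Lying down, it displays a two-colored picture in its dents. Standing on end, it has an L-tromino as its cross-section, and it fits the dents only if this tromino is monochromatic. The two kinds of copies pass through each other because every lattice cell is shared among six copies, a device in the spirit of the stacking of tiling equations by Greenfeld and Tao \cite{gt}. That L-trominoes can simulate computation in a region with holes was shown by Moore and Robson \cite{mr}. We need the holes to be tileable as well, so we use different gadgets, based on Tutte's duality between flows and colorings \cite{tutte}.

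Section \ref{sec_main} contains the proof, and Section \ref{sec_con} lists some open questions.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

A \textit{picture} with periods $n$ and $r$ is a function $w\colon\Z^2\to\{1,-1\}$ such that
\[
w(x,y)=w(x+n,y)=w(x,y+r)=w(-1-x,y)=w(x,-1-y).
\]
Cells with value $1$ are \textit{black} and the others are \textit{white}. A \textit{tromino} is a $2\times2$ square with one cell removed. The picture is \textit{solvable} if, for some positive integers $i$ and $j$, the rectangle $[0,in)\times[0,jr)$ can be partitioned into monochromatic trominoes.

Theorem \ref{thm_main} follows from Theorem \ref{thm_yang} and the next two lemmas.

\begin{Lemma}\label{lem_picture}
Given a finite set $\cP$ of polyominoes, one can compute a picture that is solvable if and only if $\cP$ tiles a rectangle, with translations and with reflections in horizontal and vertical lines.
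\end{Lemma}

\begin{Lemma}\label{lem_tile}
Given a picture, one can compute a tile $T\subset\R^3$ with the following properties. If the picture is solvable, then $T$ tiles a cube. If $T$ tiles a box, then the picture is solvable.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem_picture}]
The picture is generated from one rectangle, the \textit{panel}, by repeated reflection in its sides. A period consists of $2\times2$ panels. Words such as left, top and counterclockwise always refer to the unreflected panel. Thus neighboring panels meet left side to left side, top side to top side, and so on. Values and congruences in this proof are taken modulo $3$.

\medskip
\noindent\textit{Step 1: states.}
On each side of the panel we reserve one \textit{ground terminal}. We also reserve on each side one terminal $(e,\gamma)$ for every interior edge $e$ of every polyomino in $\cP$ and every $\gamma\in\{1,-1\}$.

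A \textit{state} is a quadruple $(P,q,\alpha,\beta)$, where $q$ is a cell of $P\in\cP$ and $\alpha,\beta\in\{1,-1\}$. It stands for the image of $P$ under $(x,y)\mapsto(\alpha x,\beta y)$, placed so that the cell $q$ lies on the panel. A state gives the value $0$ to every terminal, with the following exceptions.
\begin{itemize}
\item If the left or right side of the panel lies on an interior edge $e$, then the terminal $(e,\beta)$ of that side gets $1$ or $-1$, according as $q$ is to the left or to the right of $e$ in the original $P$.
\item If the top or bottom side lies on an interior edge $e$, then the terminal $(e,\alpha)$ of that side gets $1$ or $-1$, according as $q$ is below or above $e$ in the original $P$.
\end{itemize}
An assignment of states to a $2i\times2j$ array of panels is \textit{admissible} if facing terminals of neighboring panels have opposite values, and all terminals on the boundary of the array have value $0$.

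An admissible assignment exists if and only if $\cP$ tiles a rectangle. Indeed, given a tiling, repeat it so that both sides of the rectangle are even, and read off a state for every cell in the frame of its panel. This assignment is admissible. Conversely, take an admissible assignment, and suppose that the left or right side of a panel with state $(P,q,\alpha,\beta)$ lies on an interior edge $e$. There is a neighbor across that side, and it has the opposite value at $(e,\beta)$. So its state has the same $P$ and $\beta$, has $e$ on the common side, and has the other cell of $e$ in place of $q$. The two states therefore describe the same copy of $P$ in the plane. The top and bottom sides behave in the same way. Since polyominoes are connected, the array is partitioned into whole copies.

\medskip
\noindent\textit{Step 2: constraints.}
Let $R$ be the set of vectors of terminal values that come from states. We describe $R$ by constraints of the form $x-y\ne c$, using auxiliary variables. Fix one ground terminal $g$. We normalize solutions by $g=0$, and write $v\ne c$ for $v-g\ne c$.

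A single pair of values $(x,y)=(a,b)$ is forbidden by two new variables $v,v'$ and the constraints
\[
v\ne x,\qquad v\ne a+2,\qquad v'\ne y,\qquad v'\ne b+1,\qquad v-v'\ne a-b+2 .
\]
If $(x,y)=(a,b)$, the first four constraints force $v=a+1$ and $v'=b-1$, which violates the fifth. If $x\ne a$, we take $v=a$ and any $v'\in\{b,b-1\}\setminus\{y\}$. If $y\ne b$, we take $v'=b$ and any $v\in\{a,a+1\}\setminus\{x\}$.

A single vector $(x_1,\dots,x_t)=(a_1,\dots,a_t)$ is now forbidden by new variables $z_1,\dots,z_t$. We require $z_1\ne2$ and $z_t\ne1$, and we forbid the pairs $(z_i,z_{i+1})=(1,2)$ and $(z_i,x_i)=(0,a_i)$. These conditions force some $z_i$ to be $0$, and then $x_i\ne a_i$. Conversely, if $x_i\neq a_i$, the sequence $1,\dots,1,0,2,\dots,2$ with $0$ in place $i$ satisfies them. We forbid in this way every vector outside $R$.

Draw the resulting graph of constraints in a rectangle, with the terminals on their sides. By subdividing the edges with equalities, we may assume that only equalities cross, and that each crosses at most one other. We remove the crossings with the gadget of Garey, Johnson and Stockmeyer \cite{gjs}. This is a plane graph with vertices $u,v,u',v'$ in this order on its outer face, such that a coloring of these four vertices extends to a proper $3$-coloring exactly when $u,u'$ have the same color and $v,v'$ have the same color. Its edges are constraints $x-y\ne0$.

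Finally, redraw the plane graph on a sufficiently fine rectangular array of \textit{blocks}, each of which is a variable. A vertex becomes a connected group of blocks joined by equalities. Stretch these groups along the edges until every constraint $x-y\ne c$ is carried by three consecutive blocks of a column, with $y$ at the bottom and $x$ at the top. The middle block $y'$ is new, and the constraints are $y'-y=c-2$ and $x-y'\ne2$. We obtain an array with the following properties, where $h$ denotes the value of a block.
\begin{itemize}
\item Two blocks side by side are either unrelated or required to be equal.
\item Two blocks one above the other are either unrelated, or subject to $h(\text{upper})-h(\text{lower})=c$ for some $c$, or subject to $h(\text{upper})-h(\text{lower})\ne2$.
\item The terminals are border blocks other than corners. All other border blocks are unconstrained, and no constraint relates two border blocks.
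\item The solutions with $h(g)=0$, restricted to the terminals, are exactly the vectors of $R$.
\end{itemize}

\medskip
\noindent\textit{Step 3: the panel.}
Each block becomes a white rectangle of width $12$ and height $4$, except that the blocks of the bottom row have height $6$. Consecutive rows and columns of blocks are separated by black strips of width $2$. There is no strip along the border of the panel. The strips cross in $2\times2$ \textit{junctions}, and the junctions cut them into \textit{segments}, one between any two adjacent blocks. Number the columns of a horizontal segment $0,\dots,11$ from left to right. Each constraint is imposed by turning some cells of its segment white.
\begin{itemize}
\item For an equality across a vertical segment, whiten the upper three of its four rows.
\item For $h(\text{upper})-h(\text{lower})=c$, whiten the columns $\ell,\ell+1,\ell+2$, where $\ell\in\{3,4,5\}$ and $2\ell\equiv c$.
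\item For $h(\text{upper})-h(\text{lower})\ne2$, whiten the upper cells of the columns $3$, $5$ and $7$. We call such a segment a \textit{gate} (Figure \ref{fig_gate}).
\end{itemize}
The white rectangles of the first two kinds are \textit{barriers}. This completes the picture.

\begin{figure}[ht]
\begin{verbatim}
      ###.#.#.####      aab.c.d.effg      *ab.c.d.eef*
      ############      abbccddeefgg      aabbccddeff*
\end{verbatim}
\caption{A gate (white cells are dots) and two ways to tile it. Starred cells are covered by trominoes that meet the neighboring junctions.}\label{fig_gate}
\end{figure}

In an array of panels, a segment that reaches the border of its panel either ends at the boundary of the array or continues into its mirror image. We call a segment, together with this continuation if there is one, a \textit{street}. A street has a junction at one or both ends, and the four streets at a junction are its \textit{arms}. Put $k_0=2$ for the upper arm of a junction and $k_0=0$ for the other three. Horizontal segments have $24$, $21$ or $18$ black cells. Vertical segments have $8$ or $2$, except in the bottom row, where they have $12$. Hence
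\begin{equation}\label{eq_area}
\text{the number of black cells in a street}\ \equiv\ \text{the sum of $k_0$ over its junction ends.}
\end{equation}

\medskip
\noindent\textit{Step 4: from trominoes to states.}
Suppose that an array of panels is partitioned into monochromatic trominoes. A black tromino either meets exactly one junction or lies in one street. For an arm of a junction, let $k\in\{0,1,2\}$ be the number of its cells covered by trominoes meeting that junction. These cells lie in the first cross-section of the arm. Call $k-k_0$ the \textit{excess} of the arm.

At each junction we have $4+\sum k\equiv0$, so the four excesses sum to $0$. By \eqref{eq_area}, the excesses at the two ends of a street sum to $0$, and the excess is $0$ if the street ends at the boundary of the array. It follows that in each panel there is a unique function $h$ on the blocks with $h(g)=0$ such that, going counterclockwise around any junction,
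\begin{equation}\label{eq_height}
k-k_0\equiv h(\text{block after the arm})-h(\text{block before the arm}).
\end{equation}
In particular, at the left end of a horizontal segment we have $k\equiv h(\text{upper})-h(\text{lower})$.

The function $h$ satisfies all the constraints. Below a vertical barrier there are just two black cells, so $k=2$ and the excess is $0$. To the left of a horizontal barrier there are $2\ell$ black cells, so $k\equiv2\ell\equiv c$. In a gate, the black cell of column $3$ must be covered together with column $2$ or together with column $4$. So $k\equiv7$ or $k\equiv6$, and in neither case is $k\equiv2$.

Thus the terminal values of each panel come from a state. Let $h$ and $h'$ belong to neighboring panels. The excesses at the two ends of every street crossing their common side sum to $0$, so $h+h'$ is constant along that side. It vanishes at the ground terminal, and hence along the whole side. In the same way, $h$ vanishes along any side on the boundary of the array. The states therefore form an admissible assignment.

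\medskip
\noindent\textit{Step 5: from states to trominoes.}
Take an admissible assignment. In each panel, extend the terminal values to a solution $h$ that is $0$ on all other border blocks. Define $k\in\{0,1,2\}$ for every arm by \eqref{eq_height}. Then $\sum k\equiv2$ at each junction. By \eqref{eq_area} and admissibility, the number of black cells in each street is congruent to the sum of $k$ over its junction ends.

We first cover each junction together with $k$ cells from the first cross-section of each arm. There are three ways to place a tromino for this purpose. An arm with $k=2$ can take either of the two junction cells next to it. An arm with $k=1$ can take both of them. Two neighboring arms with $k=1$ can share the junction cell at their common corner. The possible values of $k$, in some order, are as follows.
\begin{itemize}
\item $(2,0,0,0)$: the arm takes one cell, and the other three cells form a tromino.
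\item $(1,1,0,0)$: opposite arms take two cells each. Neighboring arms share a corner, and the other three cells form a tromino.
\item $(2,2,1,0)$: the arm with $k=1$ takes two cells, and the arms with $k=2$ take one of the remaining cells each.
\item $(2,1,1,1)$: say the left arm has $k=2$. It takes the lower left cell, the upper arm takes the two upper cells, and the other two arms share the lower right cell.
\item $(2,2,2,2)$: each arm takes one cell, in pinwheel fashion.
\end{itemize}

Next consider a strip of width $2$ and length at least $3$, with some cells removed from its two end cross-sections. It can be tiled whenever the number of remaining cells is divisible by $3$. Indeed, an end cross-section with one cell left is covered together with the next cross-section, and what remains is a row of $2\times3$ rectangles. This takes care of the streets without a constraint, and of the two parts of a segment with a horizontal barrier. In a segment with a vertical barrier, no black cell is left. In a gate, the values of $k$ at the two ends are $(0,0)$ or $(1,2)$, and Figure \ref{fig_gate} gives the tilings. In the second of them, the starred cell of column $0$ may be either cell of that column.

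It remains to tile the white cells. Barriers and blocks are unions of $2\times3$ rectangles. For the block above a gate, we cover the three white cells of the gate together with the bottom cells of the block in the columns $\{3,4\}$, $\{5,6\}$ and $\{7,8\}$. The rest of that block consists of two $3\times4$ rectangles and one $6\times3$ rectangle, which are again unions of $2\times3$ rectangles. So the picture is solvable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_tile}]
Let $w$ be a picture with periods $n$ and $r$, and put $m=2r$.

\medskip
\noindent\textit{Step 1: the tile.}
Let $e_1,e_2,e_3$ be the standard basis, and let $F$ be the group of the eight sign changes of the coordinates. Let $\sigma$ be the permutation of the coordinates with
\[
\sigma e_1=e_3,\qquad \sigma e_2=e_1,\qquad \sigma e_3=e_2,
\]
and let $\tau$ exchange $e_1$ and $e_2$. Every symmetry of the cube $Q=[-\frac12,\frac12]^3$ lies in $\pi F$ for a unique permutation $\pi$, which we call its \textit{class}. The set
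\[
D=\{u\in Q:\ |u_1|\ge|u_2|\ge|u_3|\}
\]
is invariant under $F$, and its six images $\pi D$ tile $Q$.

In the open chamber $\frac12>u_1>u_2>u_3>0$, fix two disjoint tetrahedra $\Delta$ and $\Delta'$ with rational vertices. We require that they have the same volume, less than $10^{-3}$, that they are not congruent, and that neither has a nontrivial symmetry. Small tetrahedra with three mutually perpendicular edges of lengths $\varepsilon,3\varepsilon,4\varepsilon$ and $\varepsilon,2\varepsilon,6\varepsilon$ will do.

For $s\in\{1,-1\}$, the \textit{bead} $K_s\subset Q$ is obtained from $D$ by removing the interiors of the \textit{dents}
\[
f\Delta\quad(f\in F,\ fe_3=se_3),\qquad\qquad f\Delta'\quad(f\in F),
\]
and adding the \textit{teeth}
\[
\sigma^{-1}f\Delta\quad(f\in F,\ fe_3=e_3),\qquad\qquad \tau f\Delta'\quad(f\in F).
\]
The dents are closed cavities in $D$. The teeth are isolated tetrahedra inside $\sigma^{-1}D$ and $\tau D$.

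Let $I=\{0,2,4,\dots,nm-2\}$, and let
\[
S=\{(a,b,c)\in\Z^3:\ a\in I,\ \ 0\le b<2m,\ \ 0\le c<4,\ \ b<m\text{ or }c<2\}.
\]
So $S$ is the product of $I$ with a tromino whose squares have been stretched to $m\times2$ rectangles. The tile is
\[
T=\bigcup_{p\in S}\bigl(p+K_{s(p)}\bigr),\qquad
s(a,b,c)=(-1)^c\,w\bigl(\lfloor a/m\rfloor,\lfloor b/2\rfloor\bigr).
\]
We call the cubes $p+Q$, $p\in S$, the \textit{cells} of $T$, and $s(p)$ the \textit{sign} of the cell. The same words are used for copies of $T$. The \textit{orientation} of a copy is the linear part of the isometry that places it.

Suppose that two copies with orientations $g$ and $g'\in g\sigma F$ have a common cell, and that its sign in the first copy is $s$. Relative to the center of the cell, the $\Delta$-dents of the first copy are the four tetrahedra $gf\Delta$ with $gfe_3=s\,ge_3$. The $\Delta$-teeth of the second copy are the four tetrahedra $gf\Delta$ with $gfe_3=g'e_1$. So these teeth fill these dents exactly when
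\begin{equation}\label{eq_fit}
g'e_1=s\,ge_3 .
\end{equation}
If instead $g'\in g\tau F$, then the $\Delta'$-teeth of the second copy always fill the $\Delta'$-dents of the first.

\medskip
\noindent\textit{Step 2: layers.}
Consider a box made of unit cubes centered at the integer points of $[0,A)\times[0,B)\times[0,C)$. A \textit{layer of class $\pi$} is a family of copies of $T$, with orientations in $\pi F$, whose cells partition this box.

Take a layer of the identity class. Each line of cells parallel to the $x$-axis is partitioned into translates of $I$. The first two cells of the line must both begin a translate, and these two translates fill an interval of length $nm$. By induction, $nm$ divides $A$, and every copy begins at some $x\equiv0$ or $1\pmod{nm}$. Each line parallel to the $y$-axis is partitioned into intervals of lengths $m$ and $2m$. So $m$ divides $B$, and every copy begins at some $y$ divisible by $m$. Likewise, every copy begins at an even $z$.

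We claim that the copy containing the cell $(x,y,z)$ satisfies, at this cell,
\begin{equation}\label{eq_board}
s\,ge_3=(-1)^z\,w\bigl(\lfloor x/m\rfloor,\lfloor y/2\rfloor\bigr)\,e_3 .
\end{equation}
For a translate of $T$, this follows from the alignment just proved and the periodicity of $w$. Reversing the first axis of the copy replaces $\lfloor a/m\rfloor$ by $n-1-\lfloor a/m\rfloor$. Reversing the second axis replaces $\lfloor b/2\rfloor$ by $2r-1-\lfloor b/2\rfloor$. Neither changes the value of $w$. Reversing the third axis replaces $c$ by $3-c$, which changes the signs of both $s$ and $ge_3$. This proves \eqref{eq_board}.

Now take a layer of class $\sigma$. Its copies have their $a$-, $b$- and $c$-directions along the $z$-, $x$- and $y$-axes. By the same argument, every copy begins at some $x$ divisible by $m$ and at some even $y$. Group the cells of a horizontal plane into $m\times2$ rectangles, indexed by $(\lfloor x/m\rfloor,\lfloor y/2\rfloor)$. Then the copies meeting this plane cut the array of rectangles into trominoes.

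\medskip
\noindent\textit{Step 3: a solvable picture gives a tiling of a cube.}
Suppose that $[0,in)\times[0,jr)$ is partitioned into monochromatic trominoes, and put $\Lambda=ijnm$. By repetition, the same is true of $[0,\Lambda/m)\times[0,\Lambda/2)$. Partition $\{0,\dots,\Lambda-1\}$ into translates of $I$.

For every tromino and every translate $J$ of $I$, place a copy of class $\sigma$ whose cells form the product of the stretched tromino with $J$. The shape of the tromino fixes the signs of $g'e_2$ and $g'e_3$. The sign of $g'e_1$ is still free, because $I$ is symmetric. We choose
\[
g'e_1=(-1)^z\,\omega\,e_3,
\]
where $\omega$ is the value of $w$ on the tromino and $z\in J$. This is well defined, since all elements of $J$ have the same parity. We obtain a layer $\cL_\sigma$ in the cube of side $\Lambda$.

For each permutation $\pi$, put $\cL_\pi=\pi\sigma^{-1}\cL_\sigma$. This is a layer of class $\pi$ in the same cube. By \eqref{eq_board}, condition \eqref{eq_fit} holds in every cell between $\cL_{\mathrm{id}}$ and $\cL_\sigma$. Applying $\pi$, we see that it holds between $\cL_\pi$ and $\cL_{\pi\sigma}$. So in every cell, the six images of $D$ each occur once. The dents of the layer $\cL_\pi$ are filled by the $\Delta$-teeth of $\cL_{\pi\sigma}$ and the $\Delta'$-teeth of $\cL_{\pi\tau}$, and this accounts for all the teeth. The six layers together tile the cube.

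\medskip
\noindent\textit{Step 4: a tiling of a box gives a solution of the picture.}
Suppose that copies of $T$, placed by arbitrary isometries, tile a box. Take a copy with orientation $g$, and a cell of it with center $o$ and sign $s$.

Consider a dent $o+gf\Delta$ of this cell. It lies in the box, because the box is convex, and it is enclosed by the copy. So it contains a whole connected component of the interior of another copy. Every such component is either the interior of a tooth or has volume greater than $\frac1{48}-2\cdot10^{-3}$. All teeth have the same volume as the dent, so the dent coincides with a tooth. As $\Delta$ and $\Delta'$ are not congruent, this tooth has the form $o'+g'\sigma^{-1}f'\Delta$ with $f'e_3=e_3$. As $\Delta$ has no nontrivial symmetry, we get
\[
o'=o,\qquad g'=gff'^{-1}\sigma .
\]
Thus the two copies share the cell, their orientations satisfy $g'\in g\sigma F$, and \eqref{eq_fit} holds. In the same way, each $\Delta'$-dent is filled by a copy that shares the cell and has its orientation in $g\tau F$.

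Since $\sigma$ and $\tau$ generate all permutations, the cell belongs to a copy with orientation in $g\pi F$ for each of the six permutations $\pi$. There is only one such copy for each $\pi$, because two of them would overlap in the corresponding image of $D$. The beads of these six copies fill the cell completely. Therefore any two cells, of any two copies, either coincide or have disjoint interiors, and the cells tile the box.

A tiling of a box by unit cubes is the standard grid, as one sees by filling the box from a corner. Choose coordinates as in Step 2. Then all orientations are symmetries of $Q$, and the copies of each class form a layer. By Step 2, the layer of class $\sigma$ cuts the plane $z=0$ into trominoes on the array $[0,A/m)\times[0,B/2)$. The layer of the identity class shows that $n$ divides $A/m$ and that $r$ divides $B/2$.

Let $g'$ be the orientation of the copy that produces one of these trominoes. By \eqref{eq_fit} and \eqref{eq_board},
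\[
g'e_1=w\bigl(\lfloor x/m\rfloor,\lfloor y/2\rfloor\bigr)\,e_3
\]
at every cell $(x,y,0)$ of this copy. The left-hand side does not depend on the cell, so the tromino is monochromatic. Hence the picture is solvable.
\end{proof}

\section{Conclusion}\label{sec_con}

We have shown that the box tiling problem in $\R^3$ is undecidable for a single tile. In particular, no computable function of a tile bounds the number of copies in the smallest box that it tiles, when there is one. Such a bound would limit the size of the rectangle in Step 4 of Lemma \ref{lem_tile}, and solvability of a picture could then be decided by a finite search.

The two unusual features of our tile have specific roles. The gaps in $I$ let a copy change its color by turning end over end, without disturbing the picture that it displays. The faces on diagonal planes let six copies share a cell symmetrically. It would be interesting to remove these features, and to decide whether Theorem \ref{thm_main} holds for a connected tile, or for a polycube in $\R^3$. The classical planar question, whether one can decide if a single polyomino tiles a rectangle, also remains open.

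\end{document}
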